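\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GD}{\Gamma^{\rm D}}
\newcommand{\GN}{\Gamma^{\rm N}}
\newcommand{\Gw}{\Gamma^{\rm w}}
\newcommand{\Gb}{\Gamma^{\rm b}}
\newcommand{\g}{{\mathtt g}}
\newcommand{\X}{{\mathtt X}}
\newcommand{\V}{{\mathtt V}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\h}{{\mathfrak h}}

\title[Well-posedness of F. John's model]{A short proof of the well-posedness of F. John's model and Cummins' equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

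\begin{document}

\begin{abstract}
Lannes and Paulsen proved that F. John's linear model for a freely floating object is well-posed in the energy space, and deduced the same for Cummins' equations. We give a short, self-contained proof. Elliptic regularity in corner domains and Rellich estimates are both replaced by one variational observation: on the free surface, the normal derivative of the potential is in $L^2$ if and only if its tangential derivative is, because each condition says that the top layer of thickness $h$ carries an energy $O(h)$. To see this, one slides the potential along the walls, once upwards and once downwards. The solution is then given by one formula, through Stone's theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The floating body problem}
John \cite{John} described the small oscillations of a partially immersed solid by coupling the linear water waves equations with Newton's laws. Cummins \cite{Cummins} eliminated the fluid and obtained an equation with memory for the solid alone. In two dimensions, Lannes and Paulsen \cite{LP} solved both problems for all data of finite energy. They had to overcome two obstacles. The fluid domain has corners, where the velocity may be unbounded. Also, the energy is only a semi-norm, since it sees neither the constant in the potential nor the horizontal position of the solid. Our purpose is to show that elementary arguments suffice for both.

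\subsection{Related results}
The proof in \cite{LP} builds on the work of Lannes and Ming \cite{LM} on fixed objects. It takes from \cite{LM} the Rellich estimates that identify the domain of the Dirichlet-Neumann operator, and from the theory of corner domains \cite{Dauge} the $H^{3/2+\epsilon}$ regularity of the Kirchhoff potentials. A weak solution is then built by duality in a semi-normed space of functions of space and time. Uniqueness and continuity come from a mollification, and further regularity from an induction on time derivatives.

Hilbert space methods for floating bodies go back at least to Beale \cite{Beale}; see also \cite{HL}. Semigroups are used in \cite{LM} for a bounded fluid domain, by Ocqueteau and Tucsnak \cite{OT} for a heaving cylinder, and by Ocqueteau \cite{O} for a platform carrying a beam. The last work is close to our setting, but it requires a square integrable surface potential and a definite hydrostatic matrix, and it imports the analysis of the Dirichlet-Neumann operator from \cite{LM}. For a fixed obstacle in infinite depth, Maity, Ocqueteau and Tucsnak \cite{MOT} base this analysis on Brown's theorem on the mixed problem \cite{Brown}.

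Our treatment of the corners descends from Nirenberg's method of translations \cite{Nirenberg}. The idea of combining translations with the minimum principle in non-smooth problems is taken from Savar\'e \cite{Savare}, who used it to obtain Besov regularity. It is also classical that Rellich identities reflect variations of the domain, see for instance \cite{Berge}. Finally, the constants that the energy does not see are recovered by an integration in time, as in \cite{LM,LP}.

\subsection{F. John's equations}
The fluid at rest occupies a connected open set $\Omega\subset\{(x,z):z<0\}$ of the following type.

\begin{assumption}\label{dom}
For some $-\infty\le x_{\rm L}<x_{\rm l}<x_{\rm r}<x_{\rm R}\le\infty$, the domain $\Omega$ lies above the bottom $\Gb$ and below $\GD\cup\Gw$, where these curves are disjoint and:
\begin{enumerate}
\item The free surface $\GD$ is the subset $(x_{\rm L},x_{\rm l})\cup(x_{\rm r},x_{\rm R})$ of the axis $\{z=0\}$. The hull $\Gw\subset\{z<0\}$ is a smooth simple arc from $(x_{\rm l},0)$ to $(x_{\rm r},0)$.
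\item $\Gb$ is the graph of a smooth, bounded, negative function $b$ on $(x_{\rm L},x_{\rm R})$, with $b\to0$ at a finite endpoint and $\limsup b<0$ at an infinite one.
\item The solid boundary $\GN=\Gw\cup\Gb$ is smooth up to the corners (the finite endpoints of $\GD$), where the angles of $\Omega$ belong to $(0,\pi)$.
\end{enumerate}
\end{assumption}

This is Assumption 1.1 of \cite{LP}, except that we do not need $\GN$ to be straight near the corners. The unknowns are the elevation $\zeta$ of the surface, the trace $\psi$ on $\GD$ of the velocity potential $\phi$, the displacement $\X=(\tilde x,\tilde z,\theta)$ of the solid and its velocity $\V$. The potential is harmonic, with normal derivative $0$ on $\Gb$ and $\boldsymbol\kappa\cdot\V$ on $\Gw$. Here $\boldsymbol\kappa=(n_x,n_z,-{\bf r}^\perp\cdot{\bf n})$, the unit normal ${\bf n}$ points out of the fluid, and ${\bf r}$ is the position relative to the center of mass at rest. The equations are
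\begin{equation}\label{john}
\partial_t\zeta=\partial_z\phi|_{\GD},\quad \dot\X=\V,\quad \partial_t\psi=-\g\zeta,\quad
{\mathcal M}\dot\V=-\rho\frac{\rm d}{{\rm d}t}\int_{\Gw}\phi\,\boldsymbol\kappa-\cC\X ,
\end{equation}
where the gravity $\g$ and the density $\rho$ are positive and the mass matrix ${\mathcal M}$ is diagonal and positive definite. As in \cite{LP}, the equilibrium is supposed to be stable.

\begin{assumption}\label{stab}
The hydrostatic matrix $\cC$ is symmetric, with
$$\cC\X\cdot\X=c_{zz}\tilde z^2-2c_{z\theta}\tilde z\theta+c_{\theta\theta}\theta^2,\qquad c_{zz}=\rho\g(x_{\rm r}-x_{\rm l}),\qquad c_{zz}c_{\theta\theta}>c_{z\theta}^2.$$
\end{assumption}

\subsection{Description of the results and organization of the paper}
Section \ref{sec2} sets up the problem variationally. Section \ref{sec3} contains the new argument, Proposition \ref{layer}, which supplies all the elliptic regularity that we need. In Section \ref{sec4} we deduce the following result, stated here informally.

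\begin{thm}
Every datum of finite energy generates a unique global solution of F. John's equations. Its energy is constant, and the motion of the solid is the unique $C^2$ solution of Cummins' equations. This motion is $C^3$ if initially $\zeta\in H^{1/2}(\GD)$ and $\partial_x\psi\in L^2(\GD)$.
\end{thm}

The precise statements are Theorems \ref{main} and \ref{cum}. They contain Theorems 3.7 and 3.13 of \cite{LP}, together with the description of the domain of the generator given in Proposition 3.6 there. The second part of \cite{LP}, on regularity of higher order, is not considered.

\subsection{Notations and classical tools}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_2$ for that of $L^2(\GD)$. A function and its trace on $\GD$ are denoted by the same letter, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\Omega$. We set
$$\dot H^1(\Omega)=\{u\in L^1_{\rm loc}(\Omega):\nabla u\in L^2(\Omega)^2\},\qquad H^1_{\rm D}=\{w\in H^1(\Omega):w=0\mbox{ on }\GD\}.$$
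Besides the basic theory of Sobolev spaces (traces, density, Poincar\'e's inequality), we use only two textbook results on Hilbert spaces.

\smallskip
\noindent- \emph{Von Neumann's theorem} \cite[Theorem III.5.29]{Kato}. If $J$ is a closed, densely defined operator between Hilbert spaces, then so is $J^*$, and $J^{**}=J$.

\smallskip
\noindent- \emph{Stone's theorem and Duhamel's formula} \cite[Theorem II.3.24]{EN}, \cite[\S3.1]{ABHN}. A skew-adjoint operator $A$ defines a strongly continuous group of isometries $e^{-tA}$. For $f$ continuous, $u(t)=e^{-tA}u_0+\int_0^te^{-(t-\tau)A}f(\tau)\,{\rm d}\tau$ is the only continuous function such that, for all $t\geq0$,
\begin{equation}\label{mild}
\int_0^tu\in D(A)\qquad\mbox{and}\qquad u(t)=u_0-A\int_0^tu+\int_0^tf .
\end{equation}
If $u_0\in D(A)$, then $e^{-tA}u_0$ stays in $D(A)$ and is of class $C^1$.

\section{Variational reformulation}\label{sec2}

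We first construct the deformation of $\Omega$ on which the proof rests. We then define the operators of the problem and recall the formulation used in \cite{LP}.

\subsection{Sliding along the walls}
Since the angles lie in $(0,\pi)$, the curve $\GN$ is a smooth graph $x=p_{\mathtt c}(z)$ near each corner ${\mathtt c}$. For $\delta>0$ small, $\GN\cap\{z>-2\delta\}$ consists only of these arcs. Take $a\in C_c^\infty(\R^2)$ equal to $p_{\mathtt c}'(z)$ on each of them, and a smooth $\chi:\R\to[0,1]$ equal to $1$ for $z\ge-\delta$ and to $0$ for $z\le-2\delta$. The vector field
$$\beta(x,z)=-\chi(z)\,\big(a(x,z),1\big)$$
is tangent to $\GN$, and is bounded together with its derivatives. Its flow $\Phi_t$ therefore satisfies $D\Phi_t={\rm Id}+O(t)$ uniformly in space. The orbits cannot cross $\GN$, and they descend with unit vertical speed in $\{z\ge-\delta\}$. Hence, for $0<h<\delta$:

\smallskip
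\noindent- $\Phi_h$ maps $\Omega$ onto $\Omega\cap\{z<-h\}$;

\noindent- $(x,t)\mapsto\Phi_t(x,0)$ is a diffeomorphism from $\GD\times(0,h)$ onto the layer $S_h=\Omega\cap\{z>-h\}$, whose differential and inverse differential are bounded independently of $h$.

\smallskip
For $v\in\dot H^1(\Omega)$, let $E_h(v)=\int_{S_h}|\nabla v|^2$ be the energy in the layer. A change of variables gives
\begin{equation}\label{slide1}
\|\nabla(v\circ\Phi_h)\|^2=\big(1+O(h)\big)\big(\|\nabla v\|^2-E_h(v)\big).
\end{equation}
From $v\circ\Phi_h-v=\int_0^h(\beta\cdot\nabla v)\circ\Phi_t\,{\rm d}t$ and the Cauchy-Schwarz inequality, we also get
\begin{equation}\label{slide2}
\|v\circ\Phi_h-v\|\lesssim h\|\nabla v\|\qquad\mbox{and}\qquad |v\circ\Phi_h-v|_2^2\lesssim h\,E_h(v).
\end{equation}

\subsection{The Dirichlet-Neumann operator and the Kirchhoff potentials}\label{secDN}
For $R$ large, $\Omega\cap\{|x|<R\}$ is a bounded Lipschitz domain, on which the elements of $\dot H^1(\Omega)$ are $H^1$ and Poincar\'e's inequality holds. In particular they have traces, and $\dot H^1(\Omega)/\R$ is a Hilbert space. The rest of $\Omega$ is a union of vertical segments hanging from $\GD$, with lengths bounded above and below. Integrating along them, we obtain for all $w\in\dot H^1(\Omega)$
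\begin{equation}\label{poinc}
\|w\|_{H^1(\Omega)}\lesssim\|\nabla w\|+|w|_2\lesssim\|w\|_{H^1(\Omega)},
\end{equation}
infinite values being allowed.

As in \cite[\S2.1]{LP}, $\dot H^{1/2}(\GD)$ is the space of traces of $\dot H^1(\Omega)$; its intrinsic description in \cite{LM} will not be needed. By the trace theorem on $\GD\times(0,h)$, the traces of $H^1(\Omega)$ form the usual space $H^{1/2}(\GD)$, and \eqref{poinc} shows that
\begin{equation}\label{cap}
H^{1/2}(\GD)=L^2(\GD)\cap\dot H^{1/2}(\GD).
\end{equation}
The space $\dot H^1(\GD)=\{\psi:\partial_x\psi\in L^2(\GD)\}$ is contained in $\dot H^{1/2}(\GD)$. Indeed, such a $\psi$ extends to $\R$ with derivative in $L^2$, and then to $\Omega$ as a function of $x$ alone.

By \eqref{poinc}, $H^1_{\rm D}$ is a Hilbert space for the norm $\|\nabla w\|$. Riesz's theorem thus gives, for $\psi\in\dot H^{1/2}(\GD)$ and $j=1,2,3$, a unique extension $\psi^\h\in\dot H^1(\Omega)$ of $\psi$ and a unique \emph{Kirchhoff potential} $K_j\in H^1_{\rm D}$ such that the linear forms
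\begin{equation}\label{defGk}
\langle G_0\psi,w\rangle:=\int_\Omega\nabla\psi^\h\cdot\nabla w,\qquad
\langle k_j,w\rangle:=\int_\Omega\nabla K_j\cdot\nabla w-\int_{\Gw}\kappa_jw,
\end{equation}
defined for $w\in H^1(\Omega)$, vanish on $H^1_{\rm D}$. These forms depend only on the trace of $w$, so that $G_0\psi,\,k_j\in H^{1/2}(\GD)'$. They are the weak normal derivatives $\partial_z\psi^\h$ and $\partial_zK_j$ on $\GD$, and $G_0$ is the \emph{Dirichlet-Neumann operator}.

Among all extensions of $\psi$, the function $\psi^\h$ has the least Dirichlet energy. The space $\dot H^{1/2}(\GD)/\R$ is a Hilbert space for the norm $\|\nabla\psi^\h\|$, since it is isometric to the orthogonal complement of $H^1_{\rm D}$ in $\dot H^1(\Omega)/\R$.

\subsection{Reformulation of the model}
Write $\bk=(k_1,k_2,k_3)$ and $M={\mathcal M}+{\mathcal M}_{\rm a}$, where the added mass ${\mathcal M}_{\rm a}$ is the Gram matrix $(\rho\int_\Omega\nabla K_i\cdot\nabla K_j)_{i,j}$. Thus $M$ is symmetric and positive definite. By \eqref{defGk}, $\rho\int_{\Gw}\kappa_iK_j=({\mathcal M}_{\rm a})_{ij}$, and $\int_{\Gw}\kappa_j\eta^\h=-\langle k_j,\eta\rangle$ for $\eta\in H^{1/2}(\GD)$. Substituting $\phi=\psi^\h+\sum_j\V_jK_j$ in \eqref{john} therefore leads to the system solved in \cite{LP},
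\begin{equation}\label{FJ}
\partial_t\bU+\bA\bU=0,\qquad
\bU=\begin{pmatrix}\zeta\\ \X\\ \psi\\ \V\end{pmatrix},\qquad
\bA\bU=\begin{pmatrix}-G_0\psi-\bk\cdot\V\\ -\V\\ \g\zeta\\ M^{-1}\big(\rho\g\int_{\GD}\zeta\bk+\cC\X\big)\end{pmatrix}.
\end{equation}
Its energy space is ${\mathbb X}=L^2(\GD)\times\R^3\times\dot H^{1/2}(\GD)\times\R^3$, with the semi-norm given by the Hamiltonian,
$$\|\bU\|_{\mathbb X}^2=\frac\g2|\zeta|_2^2+\frac1{2\rho}\cC\X\cdot\X+\frac12\|\nabla\psi^\h\|^2+\frac1{2\rho}M\V\cdot\V .$$

\section{The energy of a thin layer}\label{sec3}

To make sense of \eqref{FJ} on ${\mathbb X}$ we must show that $k_j\in L^2(\GD)$, and to find the domain of $\bA$ we must know when $G_0\psi\in L^2(\GD)$. One proposition settles both points.

\begin{prop}\label{layer}
Let $\Omega$ satisfy Assumption \ref{dom}. Let $u\in\dot H^1(\Omega)$ have trace $\psi$ on $\GD$, let $F\in L^2(\Omega)$, and suppose that the linear form
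$$\langle\partial_{\rm n}u,w\rangle:=\int_\Omega\nabla u\cdot\nabla w-\int_\Omega Fw,\qquad w\in H^1(\Omega),$$
vanishes on $H^1_{\rm D}$. Then the following are equivalent:
$${\bf i.}\ \ \partial_x\psi\in L^2(\GD);\qquad{\bf ii.}\ \ \partial_{\rm n}u\in L^2(\GD);\qquad{\bf iii.}\ \ E_h(u)=O(h)\mbox{ as }h\to0.$$
\end{prop}

\begin{proof}
The constants in $O(\cdot)$ may depend on $u$ and $F$. If $v-u\in H^1(\Omega)$, expanding the square gives
\begin{equation}\label{pyth}
\|\nabla(v-u)\|^2=\|\nabla v\|^2-\|\nabla u\|^2-2\int_\Omega F(v-u)-2\langle\partial_{\rm n}u,v-u\rangle .
\end{equation}

\noindent{\bf Step 1.} \emph{Sliding upwards: {\bf ii} implies {\bf iii}.}
Take $v=u\circ\Phi_h$. By \eqref{slide1} and \eqref{slide2}, the identity \eqref{pyth} yields
$$0\le-E_h(u)+O(h)+O\big(\sqrt{hE_h(u)}\big),$$
and therefore $E_h(u)=O(h)$.

\medskip
\noindent{\bf Step 2.} \emph{Sliding downwards: {\bf i} implies {\bf iii}.}
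Set $v=u\circ\Phi_h^{-1}$ on $\Omega\cap\{z<-h\}$, and fill the layer by setting $v(\Phi_t(x,0))=\psi(x)$ for $x\in\GD$ and $0<t<h$. The two pieces have the same trace on $\{z=-h\}$, and $E_h(v)\lesssim h|\partial_x\psi|_2^2$, so that $v\in\dot H^1(\Omega)$. Since $v\circ\Phi_h=u$, \eqref{slide1} and \eqref{slide2} give
$$\|\nabla v\|^2=\|\nabla u\|^2+O(h)\qquad\mbox{and}\qquad\|v-u\|=O(h).$$
Moreover $v-u\in H^1_{\rm D}$, so the last term of \eqref{pyth} vanishes and $\|\nabla(v-u)\|^2=O(h)$. Hence $E_h(u)\le2E_h(v)+2\|\nabla(v-u)\|^2=O(h)$.

\medskip
\noindent{\bf Step 3.} \emph{Averaging over the layer: {\bf iii} implies {\bf i} and {\bf ii}.}
Let $\psi_h(x)=\frac1h\int_0^hu(\Phi_t(x,0))\,{\rm d}t$. Then $|\psi_h-\psi|_2\to0$ by \eqref{slide2}, while $|\partial_x\psi_h|_2^2\lesssim E_h(u)/h$ stays bounded. This proves {\bf i}.

Next, let $w\in H^1(\Omega)$. The function $(1+z/h)_+w$ has the same trace as $w$, so that
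$$\langle\partial_{\rm n}u,w\rangle=\frac1h\int_{S_h}w\,\partial_zu+\int_{S_h}\Big(1+\frac zh\Big)(\nabla u\cdot\nabla w-Fw).$$
The last integral tends to $0$ with $h$. By \eqref{slide2},
$$\frac1h\int_{S_h}w^2\lesssim\frac1h\int_0^h|w\circ\Phi_t|_2^2\,{\rm d}t\lesssim|w|_2^2+h\|\nabla w\|^2.$$
The Cauchy-Schwarz inequality then gives $|\langle\partial_{\rm n}u,w\rangle|^2\lesssim|w|_2^2\,\limsup_{h\to0}E_h(u)/h$, which proves {\bf ii}.
\end{proof}

\begin{cor}\label{reg}
Let $\Omega$ satisfy Assumption \ref{dom}.\\
{\bf i.} For $\psi\in\dot H^{1/2}(\GD)$, one has $G_0\psi\in L^2(\GD)$ if and only if $\psi\in\dot H^1(\GD)$.\\
{\bf ii.} For $j=1,2,3$, one has $k_j\in L^2(\GD)$.
\end{cor}

\begin{proof}
The first point is the case $u=\psi^\h$, $F=0$ of the proposition. For the second, choose $L\in C_c^\infty(\R^2)$ vanishing near $\Gb$, with ${\bf n}\cdot\nabla L=\kappa_j$ on $\Gw$. For instance, prolong $\Gw$ slightly, use arclength $s$ and signed distance $d$ as coordinates near it, and cut off $d\,\kappa_j(s)$. By Green's formula for $L$, the proposition applies to $u=K_j-L$ and $F=\Delta L$, with $\partial_{\rm n}u=k_j-\partial_zL$. The trace of $u$ is that of $-L$, whose derivative is in $L^2(\GD)$. Hence $k_j\in L^2(\GD)$.
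\end{proof}

\section{Well-posedness in the energy space and Cummins' equations}\label{sec4}

We now show that $\bA$ is skew-adjoint modulo the states of zero energy. This gives a formula for the solution of \eqref{FJ}, from which Cummins' equations follow.

\subsection{The evolution operator}
By Assumption \ref{stab}, the states of zero energy are the $(0,(c,0,0),c',0)$ with $c,c'\in\R$. The quotient of ${\mathbb X}$ by these states is the Hilbert space
$${\mathbb H}=L^2(\GD)\times\R^2\times\big(\dot H^{1/2}(\GD)/\R\big)\times\R^3,$$
and we write $[\bU]$ for the class of $\bU$. Let $D(\bA)=\{\bU\in{\mathbb X}:\bA\bU\in{\mathbb X}\}$. Since $\bA$ vanishes on the states of zero energy, we may set $\bA[\bU]:=\bA\bU$ for $\bU\in D(\bA)$. \emph{This is an element of ${\mathbb X}$, with no undetermined constant.} Taking its class defines an operator $A:[\bU]\mapsto[\bA\bU]$ on ${\mathbb H}$, whose domain consists of the classes of $D(\bA)$.

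\begin{prop}\label{skew}
Under Assumptions \ref{dom} and \ref{stab}, $A$ is skew-adjoint on ${\mathbb H}$, and
$$D(\bA)=H^{1/2}(\GD)\times\R^3\times\dot H^1(\GD)\times\R^3 .$$
\end{prop}

\begin{proof}
The formula for $D(\bA)$ follows from \eqref{cap} and Corollary \ref{reg}.

Consider $J:\zeta\mapsto\zeta+\R$ as an operator from $L^2(\GD)$ to $\dot H^{1/2}(\GD)/\R$, with the dense domain $H^{1/2}(\GD)$. By \eqref{poinc} and the minimality of $\zeta^\h$, its graph norm is equivalent to the norm of the complete space $H^1(\Omega)/H^1_{\rm D}$, so $J$ is closed. The identity $\langle G_0\psi,\zeta\rangle=\int_\Omega\nabla\psi^\h\cdot\nabla\zeta^\h$ says that $J^*$ is $G_0$, with domain $\{\psi+\R:G_0\psi\in L^2(\GD)\}$. By von Neumann's theorem, $J^*$ is densely defined and $J^{**}=J$. The operator
$$A_0(\zeta,\psi)=(-J^*\psi,\ \g J\zeta)$$
is therefore skew-adjoint for the squared norm $\frac\g2|\zeta|_2^2+\frac12\|\nabla\psi^\h\|^2$.

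Extend $A_0$ by zero on the components $\X$ and $\V$. The remaining part $B$ of $A=A_0+B$ is bounded on ${\mathbb H}$, because $\bk\in L^2(\GD)^3$. It is skew-symmetric, because
$$2\big\langle B[\bU],[\bU]\big\rangle_{\mathbb H}=-\g\int_{\GD}\zeta\,\bk\cdot\V-\frac1\rho\cC\X\cdot\V+\frac1\rho\Big(\rho\g\int_{\GD}\zeta\bk+\cC\X\Big)\cdot\V=0 .$$
Hence $A^*=A_0^*+B^*=-A$.
\end{proof}

\subsection{Well-posedness of F. John's model}
Regularity in time refers to the semi-norm: $\bU\in C^m(\R_+;{\mathbb X})$ means that $[\bU]\in C^m(\R_+;{\mathbb H})$. If $\bU\in C(\R_+;{\mathbb X})$, then $\bA\bU$ is continuous with values in $H^{1/2}(\GD)'\times\R^3\times L^2(\GD)\times\R^3$, which gives a meaning to the integral below.

\begin{Def}\label{sol}
A function $\bU\in C(\R_+;{\mathbb X})$ solves \eqref{FJ} with datum $\bU^{\rm in}\in{\mathbb X}$ if
\begin{equation}\label{int}
\bU(t)=\bU^{\rm in}-\int_0^t\bA\bU(\tau)\,{\rm d}\tau\qquad\mbox{for all }t\ge0 .
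\end{equation}
\end{Def}

Since $C_c^\infty(\GD)$ is dense in $H^{1/2}(\GD)$, this is just \eqref{FJ} in the sense of distributions, together with the initial condition. The equality is exact, not modulo constants, so the uniqueness below includes $\psi$ and $\tilde x$ themselves.

\begin{thm}\label{main}
Let Assumptions \ref{dom} and \ref{stab} hold. For every $\bU^{\rm in}\in{\mathbb X}$, the system \eqref{FJ} has exactly one solution $\bU\in C(\R_+;{\mathbb X})$ with datum $\bU^{\rm in}$, namely
\begin{equation}\label{formula}
\bU(t)=\bU^{\rm in}-\bA\int_0^te^{-\tau A}[\bU^{\rm in}]\,{\rm d}\tau .
\end{equation}
It satisfies $\|\bU(t)\|_{\mathbb X}=\|\bU^{\rm in}\|_{\mathbb X}$ for all $t\geq0$, and $\V=\dot\X\in C^1(\R_+;\R^3)$. If moreover
$$\bU^{\rm in}\in D(\bA)=H^{1/2}(\GD)\times\R^3\times\dot H^1(\GD)\times\R^3,$$
then $\bU\in C^1(\R_+;{\mathbb X})$ and $\V\in C^2(\R_+;\R^3)$.
\end{thm}

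\begin{proof}
Let $u(t)=e^{-tA}[\bU^{\rm in}]$, which is defined by Proposition \ref{skew} and Stone's theorem. The expression $\bA$ is a bounded map from ${\mathbb H}$ to $H^{1/2}(\GD)'\times\R^3\times L^2(\GD)\times\R^3$, so the integral in \eqref{int} equals $\bA\int_0^t[\bU]$.

\medskip
\noindent{\bf Step 1.} \emph{Existence.} By \eqref{mild}, $\int_0^tu\in D(A)$, so \eqref{formula} defines an element of ${\mathbb X}$, and its class is $u(t)$. Thus $\bU$ is continuous, has constant energy and satisfies \eqref{int}.

\medskip
\noindent{\bf Step 2.} \emph{Uniqueness.} For any solution, $\bA\int_0^t[\bU]=\bU^{\rm in}-\bU(t)$ belongs to ${\mathbb X}$, which means that $\int_0^t[\bU]\in D(A)$. Taking classes, we see that $[\bU]$ satisfies \eqref{mild} with $f=0$. Hence $[\bU]=u$, and \eqref{int} becomes \eqref{formula}.

\medskip
\noindent{\bf Step 3.} \emph{Regularity.} By \eqref{int}, we have $\dot\X=\V$ and $M\dot\V=-\rho\g\int_{\GD}\zeta\bk-\cC\X$. So $\dot\V$ is the image of $u$ by a bounded linear map, and is as regular in time as $u$. The function $u$ is always continuous, and it is $C^1$ when $\bU^{\rm in}\in D(\bA)$.
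\end{proof}

\begin{remark}
The two constants also depend continuously on the data, since \eqref{int} and the conservation of energy give $|\psi(t)-\psi^{\rm in}|_2+|\X(t)-\X^{\rm in}|\le Ct\|\bU^{\rm in}\|_{\mathbb X}$.
\end{remark}

\subsection{Derivation and well-posedness of Cummins' equations}
The group $e^{-tA_0}$ acts on $L^2(\GD)\times(\dot H^{1/2}(\GD)/\R)$ and describes the waves around the solid held fixed. Let $\zeta^{\rm exc}(t)$ and $\zeta^{\rm rad}_j(t)$ be the first components of $e^{-tA_0}(\zeta^{\rm in},\psi^{\rm in})$ and $e^{-tA_0}(k_j,0)$. The memory kernel and the excitation force of \cite{LP} are the continuous functions
$${\mathcal K}_{ij}(t)=\int_{\GD}k_i\,\zeta_j^{\rm rad}(t)\qquad\mbox{and}\qquad{\mathcal F}^{\rm exc}(t)=-\rho\g\int_{\GD}\zeta^{\rm exc}(t)\,\bk .$$

\begin{thm}\label{cum}
Let Assumptions \ref{dom} and \ref{stab} hold, and let $(\zeta^{\rm in},\X^{\rm in},\psi^{\rm in},\V^{\rm in})\in{\mathbb X}$. Then
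\begin{equation}\label{cummins}
({\mathcal M}+{\mathcal M}_{\rm a})\ddot\X+\rho\g\int_0^t{\mathcal K}(t-\tau)\dot\X(\tau)\,{\rm d}\tau+\cC\X={\mathcal F}^{\rm exc}
\end{equation}
has exactly one solution $\X\in C^2(\R_+;\R^3)$ with $\X(0)=\X^{\rm in}$ and $\dot\X(0)=\V^{\rm in}$. It is the second component of the solution of Theorem \ref{main}. In particular, it is of class $C^3$ if $(\zeta^{\rm in},\psi^{\rm in})\in H^{1/2}(\GD)\times\dot H^1(\GD)$.
\end{thm}

\begin{proof}
Let $\bU$ be given by Theorem \ref{main}. The pair $(\zeta,\psi+\R)$ satisfies \eqref{mild} for the operator $A_0$ and the source $f=(\bk\cdot\V,0)$. Duhamel's formula gives
$$\zeta(t)=\zeta^{\rm exc}(t)+\sum_{j=1}^3\int_0^t\zeta_j^{\rm rad}(t-\tau)\,\dot\X_j(\tau)\,{\rm d}\tau,$$
and inserting this in the last equation of \eqref{FJ} yields \eqref{cummins}. If $Y$ is the difference of two solutions, then $Y(0)=\dot Y(0)=0$, so that \eqref{cummins} implies $|\ddot Y(t)|\le C_T\int_0^t|\ddot Y|$ on each interval $[0,T]$. By Gronwall's lemma, $Y=0$.
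\end{proof}

\end{document}
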